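\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}
\newtheorem{prob}[thr]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ot}{\otimes}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\step}[1]{\smallskip\textit{Step~#1.}}

\begin{document}

\title{The approximability of tropical matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factor rank of a real $m\times n$ matrix is the least $k$ for which it is the min-plus product of an $m\times k$ matrix and a $k\times n$ matrix. Barvinok asked whether matrices of bounded factor rank can be factored efficiently, and Shitov proved that optimal factorizations are NP-hard to find. We show that the answer becomes positive if polylogarithmically many terms are allowed. Given a matrix of factor rank $k$, we find an exact factorization of inner dimension $(2k)^{O(k^2)}\log^{2k}(m+n)$, deterministically and in polynomial time with exponent independent of $k$. If the input is only within $\eta$ of factor rank $k$, we find a product of this size within $2.5\eta$ of the input. Using a recent hardness theorem for independent sets, we also show that no constant inner dimension can be guaranteed, even for $k=8$, unless $\mathrm{P}=\mathrm{NP}$.
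\end{abstract}

\maketitle

\section{Introduction}

In tropical arithmetic, the minimum of two real numbers serves as their sum, and their ordinary sum serves as their product. Matrices $B\in\R^{m\times k}$ and $C\in\R^{k\times n}$ are thus multiplied by the rule
$$[B\ot C]_{ij}=\min_{t}\,(B_{it}+C_{tj}).$$
We call $k$ the \textit{inner dimension} of this product, and the $k$ matrices $(B_{it}+C_{tj})_{i,j}$ its \textit{terms}. One can read $B\ot C$ as a table of travel costs in a network where every trip passes through one of $k$ hubs. Products with few terms appear in the Traveling Salesman problem~\cite{Bar,BJWW}, tropical geometry~\cite{DSS}, data analysis~\cite{Hook,KM} and optimal control~\cite{AGLQ}.

\begin{defn}
The \textit{factor rank}, or \textit{Barvinok rank}, of a real matrix $A$ is the least inner dimension of a factorization $A=B\ot C$.
\end{defn}

Barvinok observed that certain hard optimization problems become tractable when a short factorization of the cost matrix is available. In 1993 he asked whether matrices of factor rank $k$ can be recognized in polynomial time for each fixed $k$~\cite{Bar}. This is possible for $k\leq3$, see~\cite{DSS,Sh2}, but Shitov~\cite{Sh1} proved that the problem is NP-complete for every $k\geq7$.

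To use a factorization, however, one needs it to be short, and it does not have to be the shortest. Shitov's theorem leaves this side of Barvinok's problem open. It is consistent with an algorithm that always finds $k+1$ terms, and also with the impossibility of improving substantially on the trivial $\min\{m,n\}$ terms.

\begin{quest}\label{q1}
Let $k$ be fixed. How short a factorization of a matrix of factor rank $k$ can be found in polynomial time?
\end{quest}

Some restriction on $k$ is needed here. The factor rank of a $01$-matrix is within one of the Boolean rank of its zero pattern, and the latter is NP-hard to approximate within $n^{1-\varepsilon}$~\cite{CHHK}. In applications the matrix is usually only close to one of small factor rank, and iterative heuristics are used~\cite{Hook,KM}. This suggests a second question.

\begin{quest}\label{q2}
Suppose that a matrix is entrywise within $\eta$ of a matrix of factor rank $k$. Can one efficiently find a short product within $O(\eta)$ of it?
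\end{quest}

We prove that polylogarithmically many terms suffice in both questions, however large the entries are (Theorem~\ref{main}). We are not aware of an earlier polynomial algorithm that guarantees even $(m+n)^{o(1)}$ terms for general fixed $k$. In the other direction, it is NP-hard to distinguish factor rank at most $8$ from factor rank above any given constant (Theorem~\ref{hard}). The algorithm and its analysis are self-contained. The hardness theorem uses one external result, which is stated as Theorem~\ref{ext}.

Both results carry over to isometric embeddings of finite metric spaces into $\ell_\infty^k$ (Corollary~\ref{linf}). For that problem, Edmonds~\cite{Edm} showed that $k=2$ is polynomial and $k=3$ is NP-complete. Neiman~\cite{Nei} embedded doubling metrics into $\ell_\infty$ with logarithmic dimension and distortion $1+\varepsilon$; our embeddings have no distortion.

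The proofs borrow several ideas. Lemma~\ref{coord} is a form of the duality between tropical row and column spaces~\cite{CGQ,DS}. Our covering by blocks is modeled on well-separated pair decompositions~\cite{CK}, and the recursion on $k$ resembles multidimensional divide-and-conquer~\cite{Ben}. Grouping scales by the number of points in a ball comes from measured descent~\cite{KLMN}, and centers are selected in the manner of~\cite{MP}. The hardness proof uses the game graphs of Krawczyk and Walczak~\cite{KW}. Its auxiliary graph is related to the box intersection graphs of large chromatic number constructed in~\cite{Dav,Tom}.

Throughout, $I$ and $J$ are the disjoint sets of row and column labels of $A$, and we put $Z=I\cup J$ and $N=|Z|=m+n$. The letters $i,i'$ denote rows, and $j,j'$ denote columns. Inequalities between matrices are entrywise, and so is the addition of a number to a matrix. Logarithms are binary. For a graph $G$, we write $\chi(G)$ for its chromatic number and $\alpha(G)$ for its independence number.

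\section{Preliminaries}\label{prelim}

We call $A$ \textit{$(k,\eta)$-factorable} if some matrix $A^\circ$ of factor rank at most $k$ satisfies $|A_{ij}-A^\circ_{ij}|\leq\eta$ for all $i,j$. Put
$$\kappa(k,N)=(12000k)^{5k^2}(\log 2N)^{2k}.$$
We have not tried to optimize the constants. Our first goal is a polynomial algorithm for the following problem.

\begin{prob}\label{problem} SHORT TROPICAL FACTORIZATION.

Input: a rational matrix $A$, an integer $k\geq1$ and a rational $\eta\geq0$.

Task: find a product $B\ot C$ of inner dimension at most $\kappa(k,N)$ with $A\leq B\ot C\leq A+5\eta$, or report correctly that $A$ is not $(k,\eta)$-factorable.
\end{prob}

For $\eta=0$ the factorization is exact. In general, subtracting $2.5\eta$ from $B$ gives a product within $2.5\eta$ of $A$.

A function $f:Z\to\R$ is a \textit{potential} of $A$ if its \textit{excess} $f(i)-f(j)-A_{ij}$ is nonnegative at every entry. Potentials $f_1,\ldots,f_K$ define matrices $B_{it}=f_t(i)$ and $C_{tj}=-f_t(j)$, and $[B\ot C]_{ij}-A_{ij}$ is then the least of the $K$ excesses at $(i,j)$. So we need a short list of potentials such that each entry has excess at most $5\eta$ in one of them. A potential of a submatrix extends to a potential of $A$: take sufficiently large values on the missing rows, and then sufficiently small values on the missing columns.

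The algorithm sees only the following quantities.

\begin{defn}\label{defdelta}
Define $\delta:Z\times Z\to\R$ by
\begin{align*}
\delta(i,j)&=-A_{ij},&\delta(j,j')&=\max_i\,(A_{ij}-A_{ij'}),\\
\delta(i,i')&=\max_j\,(A_{i'j}-A_{ij}),&\delta(j,i)&=\max_{j'}\,(\delta(j,j')+A_{ij'}).
\end{align*}
For $c,z,z'\in Z$, put
$$d(z,z')=\delta(z,z')+\delta(z',z),\qquad \sigma_c(z,z')=\delta(z,c)+\delta(c,z')-\delta(z,z').$$
\end{defn}

\begin{lem}\label{coord}
If $A$ has factor rank at most $k$, then it has a factorization $B\ot C$ with $k$ terms for which the coordinates $x_t(i)=B_{it}$, $x_t(j)=-C_{tj}$ satisfy
$$\delta(z,z')=\max_t\,(x_t(z')-x_t(z))\qquad\text{for all }z,z'\in Z.$$
\end{lem}

\begin{proof}
Take any factorization with $k$ terms. Replace each $C_{tj}$ by $\max_i(A_{ij}-B_{it})$, and then each $B_{it}$ by $\max_j(A_{ij}-C_{tj})$. No entry increases and the inequalities $B_{it}+C_{tj}\geq A_{ij}$ persist, so the product is still $A$. For each $t$, every row and every column now contains a \textit{tight} entry, that is, one with $x_t(i)-x_t(j)=A_{ij}$.

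The right-hand side of the claimed formula equals $-A_{ij}$ at $(i,j)$ and obeys the triangle inequality. Hence it is at least $\delta$ in the other three cases of Definition~\ref{defdelta}. For the converse, fix $t$. If $(i,j)$ is tight, then $x_t(j')-x_t(j)\leq A_{ij}-A_{ij'}\leq\delta(j,j')$. If $(i',j)$ is tight, then $x_t(i')-x_t(i)\leq A_{i'j}-A_{ij}\leq\delta(i,i')$. If $(i,j')$ is tight, then
$$x_t(i)-x_t(j)=A_{ij'}+x_t(j')-x_t(j)\leq A_{ij'}+\delta(j,j')\leq\delta(j,i).$$
Tight entries of the required kinds always exist, so the lemma follows.
\end{proof}

Every matrix has finite factor rank. Therefore $\delta$ always satisfies the triangle inequality and $\delta(z,z)=0$, and $d$ is a pseudometric. It follows that
\begin{gather}
0\leq\sigma_c(z,z')\leq\min\{d(z,c),d(z',c)\},\qquad \sigma_c(z,z)=d(z,c),\label{sig1}\\
\sigma_c(z,z')+\sigma_c(z',z)=d(z,c)+d(z',c)-d(z,z').\label{sig2}
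\end{gather}

When $A$ is $(k,\eta)$-factorable, we fix a matrix $A^\circ$ witnessing this. We denote its functions from Definition~\ref{defdelta} by $\delta^\circ,d^\circ,\sigma^\circ_c$, and its coordinates from Lemma~\ref{coord} by $x_1,\ldots,x_k$. These are used only in the analysis. Counting the matrix entries in each formula gives
\begin{equation}\label{err}
|\delta-\delta^\circ|\leq3\eta,\qquad|d-d^\circ|\leq4\eta,\qquad|\sigma_c-\sigma^\circ_c|\leq9\eta.
\end{equation}
Note that $d^\circ(z,z')$ is the largest coordinate of $x(z')-x(z)$ minus its smallest coordinate.

\begin{lem}\label{pack}
Let $a>0$ and let $q$ be a positive integer. If some points of $Z$ have pairwise $d^\circ$-distances greater than $a$ and lie within $d^\circ$-distance $qa/2$ of a point $c$, then there are at most $q^k$ of them.
\end{lem}

\begin{proof}
Subtract from each vector $x(z)-x(c)$ its smallest coordinate. The results lie in $[0,qa/2]^k$. Split this cube into $q^k$ cubes of side $a/2$. Two points in the same small cube have $d^\circ$-distance at most $a$.
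\end{proof}

The plan is as follows. Section~\ref{secglue} gives conditions under which arbitrary potentials of several submatrices can be merged into one potential. In Section~\ref{seccover} we cover $A$ by $(2k)^{O(k)}\log^2N$ families of such submatrices, where each submatrix either needs just one potential or is $(k-1,\eta)$-factorable. Section~\ref{secred} contains the reduction behind the lower bound, and the main results are derived in Section~\ref{secmain}.

\section{Merging separated blocks}\label{secglue}

\begin{defn}\label{defblock}
A \textit{block} $Q$ is a nonempty submatrix of $A$, together with a \textit{center} $c\in Z$ and a number $\inn(Q)\geq0$ such that $\sigma_c(i,j)\geq2\inn(Q)$ at all its entries. Let $\out(Q)$ be the largest $d$-distance from $c$ to a row or column of $Q$. A family of blocks is \textit{separated} if any two of them can be named $Q,Q'$, with centers $c,c'$, so that one of the following holds:

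(s1) $c=c'$ and $\out(Q')<\inn(Q)$;

(s2) $d(c,c')>k\,(\out(Q)+\out(Q')+7\eta)$.
\end{defn}

Blocks of a separated family have no common rows or columns. This follows from~\eqref{sig1} in case (s1), and from the triangle inequality in case (s2).

\begin{lem}\label{glue}
Suppose that $A$ is $(k,\eta)$-factorable, and that a potential $f_Q$ is given for each block $Q$ of a separated family. Then one can find in polynomial time a potential of $A$ that differs from $f_Q$ by a constant on every block $Q$.
\end{lem}

\begin{proof}
We need constants $\lambda_Q$ such that $f_{Q'}(j)+\lambda_{Q'}-f_Q(i)-\lambda_Q\leq\delta(i,j)$ for all rows $i$ of $Q$ and columns $j$ of $Q'$, where $Q\neq Q'$. The resulting function can then be extended to $Z$. This is a system of difference constraints, which the Bellman--Ford algorithm solves whenever it is feasible. It remains to prove feasibility.

\step{1} Put $\pi(z)=\frac1k\sum_tx_t(z)$. The largest coordinate of a vector in $\R^k$ exceeds the mean by at least $1/k$ of the difference between the largest and the smallest. Together with~\eqref{err}, this gives
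\begin{equation}\label{gauge}
\delta(c,c')-\pi(c')+\pi(c)\geq d(c,c')/k-7\eta.
\end{equation}

\step{2} For any entry $(i,j)$ of a block $Q$ with center $c$, we have
$$\bigl(f_Q(j)-\delta(c,j)\bigr)-\bigl(f_Q(i)+\delta(i,c)\bigr)\leq-\sigma_c(i,j)\leq-2\inn(Q).$$
So we can add a constant to $f_Q$ to achieve, for all its rows and columns,
$$f_Q(j)\leq\pi(c)+\delta(c,j)-\inn(Q),\qquad f_Q(i)\geq\pi(c)-\delta(i,c)+\inn(Q).$$
Do this for every block. Now let $i$ be a row of $Q$, and let $j$ be a column of another block $Q'$ with center $c'$. Then
\begin{equation}\label{cross}
f_{Q'}(j)-f_Q(i)\leq\pi(c')-\pi(c)+\delta(i,c)+\delta(c',j)-\inn(Q)-\inn(Q').
\end{equation}

\step{3} Suppose that (s1) holds in either order. The right-hand side of~\eqref{cross} equals $\delta(i,j)+\sigma_c(i,j)-\inn(Q)-\inn(Q')$. One of $i,j$ is within $\max\{\inn(Q),\inn(Q')\}$ of $c$, so this is at most $\delta(i,j)$ by~\eqref{sig1}.

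\step{4} Suppose that (s2) holds. From $\delta(c,c')\leq\delta(c,i)+\delta(i,j)+\delta(j,c')$ we get
$$\delta(i,c)+\delta(c',j)\leq\delta(i,j)+d(i,c)+d(j,c')-\delta(c,c').$$
By~\eqref{gauge}, the right-hand side of~\eqref{cross} is at most
$$\delta(i,j)+\out(Q)+\out(Q')+7\eta-d(c,c')/k\leq\delta(i,j).\qedhere$$
\end{proof}

\section{Covering a matrix by blocks of smaller rank}\label{seccover}

This section is the core of the algorithm. Put
$$M=12k,\qquad D=3000k,\qquad\Lambda=10D,\qquad H=\lfloor\log N\rfloor.$$
An entry $(i,j)$ is \textit{short} if $d(i,j)\leq\Lambda\eta$, and \textit{long} otherwise. All constructions below take polynomial time and can be carried out for any matrix. Factorability is used only where it is explicitly assumed.

\begin{lem}\label{short}
One can cover the short entries by blocks arranged in separated families, and find for each block a potential with excess at most $5\eta$ at all its entries. If $A$ is $(k,\eta)$-factorable, there are at most $D^{2k}$ families.
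\end{lem}

\begin{proof}
Scan the rows. Attach a row to an earlier center within distance $5\eta$ if there is one; otherwise make it a center attached to itself. For each center $c$, take the short entries whose row is attached to $c$. Their rows and columns, if any, form a block $Q$ with $\inn(Q)=0$ and $\out(Q)\leq2\Lambda\eta$. The function $z\mapsto\delta(c,z)$ is a potential, and its excess at an entry $(i,j)$ of $Q$ is
$$\delta(c,i)-\delta(c,j)+\delta(i,j)\leq d(i,c)\leq5\eta.$$

Color the centers greedily so that those at distance at most $5k\Lambda\eta$ get different colors. Blocks of one color then satisfy (s2). If $\eta=0$, one color is used. If $\eta>0$ and $A$ is $(k,\eta)$-factorable, then distinct centers have $d^\circ$-distance greater than $\eta$, and conflicting centers have $d^\circ$-distance at most $6k\Lambda\eta$. By Lemma~\ref{pack}, at most $(12k\Lambda)^k\leq D^{2k}$ colors are used.
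\end{proof}

Long entries cannot simply be grouped by the order of magnitude of $d(i,j)$, because there may be about $N$ different orders of magnitude. We first group them by the number of nearby points.

\begin{lem}\label{centers}
One can assign to each long entry $e=(i,j)$ a level $h\in\{0,\ldots,H\}$ and a center $c\in Z$, and color the centers of each level, so that the numbers $\mu(e)=\max\{d(i,c),d(j,c)\}$ have the following properties.

\textup{(a)} $\mu(e)\leq3M\,d(i,j)$.

\textup{(b)} If $e,e'$ have the same level and distinct centers $c,c'$ of the same color, then $d(c,c')>k(\mu(e)+\mu(e')+7\eta)$.

\textup{(c)} If $A$ is $(k,\eta)$-factorable, each level uses at most $(16M)^k$ colors.
\end{lem}

\begin{proof}
\textit{Step~1.} For $0\leq h\leq H$, let $\rho_h(z)$ be the least radius of a closed $d$-ball around $z$ that contains at least $2^h$ elements of $Z$. Let $\rho_{H+1}$ be a constant greater than $M\max d$. These functions are $1$-Lipschitz with respect to $d$, and $\rho_0=0$. The level of a long entry $(i,j)$ is the largest $h$ with $\rho_h(i)\leq Md(i,j)$. Fix $h$ and write $r=\rho_{h+1}$. Entries of level $h$ satisfy
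\begin{equation}\label{level}
\rho_h(i)\leq Md(i,j)<r(i),\qquad\text{and hence}\qquad r(i)>M\Lambda\eta.
\end{equation}

\step{2} Scan the rows that contain entries of level $h$, in nondecreasing order of $\rho_h$. Attach a row $i$ to an earlier center $c$ with $d(i,c)\leq r(c)/M$ if there is one; otherwise make it a center attached to itself. An entry $e=(i,j)$ of level $h$ receives the center $c$ of its row. We have $r(i)\leq2r(c)$, so~\eqref{level} gives
\begin{equation}\label{mur}
\mu(e)\leq d(i,c)+d(i,j)\leq3r(c)/M.
\end{equation}

\step{3} Suppose that $d(i,c)>2\rho_h(i)$. Since $\rho_h(c)\leq\rho_h(i)$, the balls defining these two radii are disjoint. They contain at least $2^{h+1}$ elements in total, so $h<H$ and
$$r(c)\leq d(i,c)+\rho_h(i)<2d(i,c)\leq2r(c)/M,$$
which is impossible. Thus $d(i,c)\leq2\rho_h(i)\leq2Md(i,j)$, and (a) follows.

\step{4} Call two centers \textit{neighbors} if $d(c,c')\leq(r(c)+r(c'))/3$. Color the centers greedily so that neighbors get different colors. By~\eqref{level} and~\eqref{mur},
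$$k(\mu(e)+\mu(e')+7\eta)\leq4k\,(r(c)+r(c'))/M=(r(c)+r(c'))/3,$$
which proves (b).

\step{5} If $c'$ is a neighbor of $c$, the Lipschitz property gives $r(c)/2\leq r(c')\leq2r(c)$, and so $d(c,c')\leq r(c)$. By Step~2, the center $c$ and its neighbors have pairwise distances greater than $r(c)/(2M)$. If $A$ is $(k,\eta)$-factorable, then~\eqref{err} and~\eqref{level} show that these points lie within $d^\circ$-distance $2r(c)$ of $c$ and have pairwise $d^\circ$-distances greater than $r(c)/(4M)$. Lemma~\ref{pack} bounds their number by $(16M)^k$, and (c) follows.
\end{proof}

The next lemma finds submatrices on which one of the unknown terms is redundant. It does so without identifying that term.

\begin{lem}\label{classes}
Let $c\in Z$ and $R>80D\eta$, and put $\tau=\min\{\sigma_c,R\}$. One can partition the rows and the columns into \textup{$(c,R)$-classes} with the following properties.

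\textup{(a)} If $i,i'$ are in one class and $j,j'$ are in one class, then for all $z\in Z$,
$$|\tau(i,z)-\tau(i',z)|\leq R/D,\qquad|\tau(z,j)-\tau(z,j')|\leq R/D.$$
In particular, $|\tau(i,j)-\tau(i',j')|\leq2R/D$.

\textup{(b)} If $A$ is $(k,\eta)$-factorable, there are at most $(4D)^k$ classes of rows and at most $(4D)^k$ classes of columns.

\textup{(c)} Suppose that $A$ is $(k,\eta)$-factorable and that an entry $(i,j)$ satisfies
$$4\sigma_c(i,j)\leq R\leq48M\,d(i,j).$$
Then $k\geq2$, and the submatrix formed by the classes of $i$ and $j$ is $(k-1,\eta)$-factorable.
\end{lem}

\begin{proof}
\textit{Step~1.} Scan the rows. Put $i$ in the class of an earlier \textit{leader} $i'$ if $|\tau(i,z)-\tau(i',z)|\leq R/(2D)$ for all $z$; if there is no such leader, make $i$ the leader of a new class. Treat the columns likewise. This gives (a).

\step{2} Assume from now on that $A$ is $(k,\eta)$-factorable, and omit the subscript of $\sigma_c$. Define the nonnegative numbers
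$$g_t(z)=\delta^\circ(z,c)-x_t(c)+x_t(z),\qquad g'_t(z)=\delta^\circ(c,z)-x_t(z)+x_t(c),$$
and put $T_t(z,z')=g_t(z)+g'_t(z')$. Lemma~\ref{coord} shows that $\sigma^\circ=\min_tT_t$. Moreover, $T_t(i,j)-\sigma^\circ(i,j)$ is the amount by which the $t$th term of $A^\circ$ exceeds $A^\circ_{ij}$.

\step{3} The function $z\mapsto\min\{\sigma^\circ(i,z),R\}$ is determined by the vector $(\min\{g_t(i),R\})_t\in[0,R]^k$, and this dependence is $1$-Lipschitz in the maximum norm. Split $[0,R]^k$ into $(4D)^k$ cubes of side $R/(4D)$. If two rows fall into the same cube, then by~\eqref{err} their functions $\tau(i,\cdot)$ differ by at most $R/(4D)+18\eta\leq R/(2D)$. So they cannot both be leaders. The same argument applies to columns, and (b) follows.

\step{4} Under the assumptions of (c), we find $u,v\in Z$ such that
\begin{equation}\label{witness}
\tau(i,v)+\tau(u,j)-\sigma(u,v)-\sigma(i,j)\geq R/(48M).
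\end{equation}
If $d(i,c)\leq R$ and $d(j,c)\leq R$, take $(u,v)=(j,i)$. By~\eqref{sig1} and~\eqref{sig2}, the left-hand side equals $d(i,j)$. If $d(i,c)>R$, take $(u,v)=(c,i)$, and in the remaining case take $(u,v)=(j,c)$. In both of these cases the left-hand side equals $R-\sigma(i,j)\geq3R/4$.

\step{5} Choose $t$ with $T_t(u,v)=\sigma^\circ(u,v)$. Let $i'$ and $j'$ be arbitrary members of the classes of $i$ and $j$. By (a) and~\eqref{err},
\begin{align*}
T_t(i',j')&=T_t(i',v)+T_t(u,j')-T_t(u,v)\\
&\geq\sigma^\circ(i',v)+\sigma^\circ(u,j')-\sigma^\circ(u,v)\\
&\geq\tau(i,v)+\tau(u,j)-\sigma(u,v)-2R/D-27\eta.
\end{align*}
On the other hand, $\tau(i',j')\leq\sigma(i,j)+2R/D<R$. So no truncation occurs at $(i',j')$, and $\sigma^\circ(i',j')\leq\sigma(i,j)+2R/D+9\eta$. Now~\eqref{witness} gives
$$T_t(i',j')-\sigma^\circ(i',j')\geq R/(48M)-4R/D-36\eta>0,$$
because $R/(48M)>5R/D$ and $36\eta<R/D$. Thus the $t$th term of $A^\circ$ attains the minimum nowhere on our submatrix. The other $k-1$ terms therefore factor this submatrix of $A^\circ$, which proves (c).
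\end{proof}

Each long entry satisfies the condition in (c) for a whole interval of scales $R$. We choose one of these scales by binary subdivision.

\begin{lem}\label{long}
One can cover the long entries by blocks arranged in separated families. If $A$ is $(k,\eta)$-factorable, there are at most $(H+1)^2(16M)^k(4D)^{4k}$ families and every block is $(k-1,\eta)$-factorable; if also $k=1$, there are no long entries.
\end{lem}

\begin{proof}
\textit{Step~1.} Apply Lemma~\ref{centers}, and consider the entries with a given level $h$ and center $c$. Let $R_1<\cdots<R_s$ be the distinct values of $16\mu(e)$ on them. Then $s\leq N$. Also, each $R_a$ exceeds $80D\eta$, since $16\mu(e)\geq8d(i,j)>8\Lambda\eta$ for $e=(i,j)$.

\step{2} By~\eqref{sig1}, the indices $a$ with
\begin{equation}\label{interval}
4\sigma_c(e)\leq R_a\leq16\mu(e)
\end{equation}
form a nonempty interval of integers. Assign to $e$ the unique index $a$ in this interval that is divisible by the highest power of two, say $2^\lambda$. Then $0\leq\lambda\leq H$, and neither of $a\pm2^\lambda$ belongs to the interval. Consequently,
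\begin{equation}\label{sides}
R_{a-2^\lambda}<4\sigma_c(e)\ \text{ if }a>2^\lambda,\qquad16\mu(e)<R_{a+2^\lambda}\ \text{ if }a+2^\lambda\leq s.
\end{equation}

\step{3} For every $(c,R_a)$, number the classes of Lemma~\ref{classes} consecutively from $1$. The \textit{type} of $e=(i,j)$ consists of the following data:
\begin{itemize}
\item the level $h$, the color of $c$, and the number $\lambda$;
\item the numbers of the $(c,R_a)$-classes of $i$ and $j$;
\item the numbers of the $(c,R_{a-2^\lambda})$-classes of $i$ and $j$, both taken to be $1$ if $a=2^\lambda$.
\end{itemize}
Group together the entries with the same type, center $c$ and index $a$. Let $Q$ be the submatrix formed by the rows and columns occurring in a group. Give it the center $c$. Put $\inn(Q)=R_{a-2^\lambda}/16$ if $a>2^\lambda$, and $\inn(Q)=0$ otherwise.

\step{4} We check that $Q$ is a block. Let $a>2^\lambda$ and $R=R_{a-2^\lambda}$. Entries of the group have $\sigma_c>R/4$ by~\eqref{sides}. By Lemma~\ref{classes}(a), all entries of $Q$ have $\sigma_c\geq R/4-2R/D\geq2\inn(Q)$, as required.

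\step{5} Blocks of one type form a separated family. Indeed, if their centers differ, Lemma~\ref{centers}(b) gives (s2). Suppose that $Q'$ and $Q$ have the same center and indices $a'<a$. Both indices are odd multiples of $2^\lambda$, so $a'+2^\lambda\leq a-2^\lambda$. Then~\eqref{sides} gives $\out(Q')<R_{a'+2^\lambda}/16\leq\inn(Q)$, which is (s1).

\step{6} Let $A$ be $(k,\eta)$-factorable. Lemmas~\ref{centers}(c) and~\ref{classes}(b) bound the number of types. By~\eqref{interval} and Lemma~\ref{centers}(a), any entry of a group satisfies the condition of Lemma~\ref{classes}(c) with $R=R_a$. The remaining assertions follow from that lemma.
\end{proof}

\section{Reducing independent sets to tropical factorizations}\label{secred}

We turn to the lower bound. It starts from the following recent theorem.

\begin{thr}[\cite{OAI}]\label{ext}
For every fixed $0<\gamma<1/3$, it is NP-hard to distinguish $3$-colorable graphs from graphs in which every independent set contains less than a $\gamma$ fraction of the vertices.
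\end{thr}

Fei, Minzer and Wang~\cite[Section~1.2.1]{FMW} prove the same statement with $8$-colorable graphs in place of $3$-colorable ones. Either version suffices for our purposes, up to the value of a constant.

Fix a positive integer $K$, and let $G$ be a graph on a vertex set $V$. In this section $j$ denotes a level. Put $L=4K^2+1$ and $w_1=1$. For $j=1,\ldots,L$, let $p_j$ be the least prime greater than $\max\{|V|w_j,16K^4\}$, and put $w_{j+1}=(p_j^2+1)w_j$. Write $W=w_{L+1}$.

The interval $\{1,\ldots,W\}$ is the only \textit{cell} of level $L+1$. Each cell of level $j+1$ is split into $p_j^2+1$ intervals of size $w_j$, its \textit{children}, which are cells of level $j$. One child is \textit{spare}, and the others are indexed by $\F_{p_j}^2$. We represent the pairs in $V\times\{1,\ldots,w_j\}$ by distinct nonzero elements of $\F_{p_j}$.

A \textit{history} of length $j$ is a sequence $t=(t_1,\ldots,t_j)$ whose $q$th member is an affine function $t_q:\F_{p_q}^2\to\F_{p_q}$. It gives the \textit{code} $t_j(\xi)$ to each non-spare cell of level $j$ with index $\xi$. Two histories are \textit{comparable} if one is a prefix of the other.

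\begin{defn}\label{defgamma}
We define \textit{nodes} by induction on $j$. Each node is a pair $(t,X)$, where $t$ is a history of length $j$ and $X$ is a cell of level $j$. It carries a \textit{label} in $V$ and an \textit{anchor} in $X$.

Let $t'$ be a history of length $j-1$. A point $a$ \textit{sees} those nodes whose history is a prefix of $t'$, possibly $t'$ itself, and whose cell contains $a$. It is \textit{admissible} for $v\in V$ after $t'$ if the labels of all these nodes are adjacent to $v$ in $G$.

Let $t=(t',t_j)$, and suppose that the code of $X$ represents a pair $(v,o)$. Let $a$ be the $o$th point of $X$. If $a$ is admissible for $v$ after $t'$, then $(t,X)$ is a node with label $v$ and anchor $a$. There are no other nodes.

Two distinct nodes are adjacent in the graph $\Gamma$ if their histories are comparable and the anchor of each lies in the cell of the other.
\end{defn}

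For fixed $K$, the graph $\Gamma$ is built in time polynomial in $|V|$. Adjacent nodes have different levels, and the neighbors of a node at lower levels are exactly the nodes its anchor sees. By admissibility, the labels define a homomorphism $\Gamma\to G$. Hence $\chi(\Gamma)\leq\chi(G)$.

\begin{lem}\label{sound}
If $\chi(\Gamma)\leq K$, then $\alpha(G)\geq|V|/(2K)$.
\end{lem}

\begin{proof}
Suppose that $\alpha(G)<|V|/(2K)$, and fix a proper $K$-coloring of $\Gamma$.

\step{1} Let $X$ be a cell of level $j$, let $t'$ be a history of length $j-1$, and let $v\in V$. Some point of $X$ is admissible for $v$, since the point reached by descending through spare children sees no nodes. Let $\varphi(t',X,v)\leq K$ be the largest number of distinct colors seen by an admissible point of $X$. Let $\Phi_j$ be the average of $\varphi$ over all $t'$, all $v$, and all cells of level $j$ not contained in a spare cell. We will prove that
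\begin{equation}\label{growth}
\Phi_{j+1}\geq\Phi_j+1/(4K)\qquad(1\leq j\leq L).
\end{equation}
This gives $\Phi_{L+1}>K$, a contradiction.

\step{2} Fix $t'$ and a cell $P$ of level $j+1$, and write $p=p_j$. Choose $t_j$ uniformly at random and put $t=(t',t_j)$. The codes of the $p^2$ non-spare children $X$ of $P$ are uniform and pairwise independent.

For each such $X$ and each $v$, fix a point $a(X,v)$ attaining $\varphi(t',X,v)$. Let $E(X,v)$ be the event that the code of $X$ specifies $v$ and this point. It has probability $1/p$, and on this event $(t,X)$ is a node. Let $\psi(X,v)$ be a most likely color of this node given $E(X,v)$. Since the coloring is proper, $a(X,v)$ does not see the color $\psi(X,v)$ after $t'$.

\step{3} Call $v$ \textit{active} for $X$ if it has a neighbor $u$ in $G$ with $\psi(X,u)=\psi(X,v)$. The inactive vertices are properly colored by $\psi(X,\cdot)$, so there are at most $K\alpha(G)<|V|/2$ of them.

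\step{4} Fix $v$. If $v$ is active for $X$, fix a neighbor $u$ as in Step~3, and call $X$ \textit{chosen} when $E(X,u)$ occurs. Otherwise, call $X$ chosen when its code is $0$. The number $Y$ of chosen children has mean $p$ and variance at most $p$.

If $X$ is chosen, then $(t,X)$ either is not a node or has a label adjacent to $v$. So $a(X,v)$ stays admissible for $v$ after $t$, and $\varphi(t,P,v)\geq\varphi(t',X,v)$. Suppose that $v$ is active for $X$. Then, with probability at least $1/(pK)$, the child $X$ is chosen and its node has the color $\psi(X,u)=\psi(X,v)$. In that case $\varphi(t,P,v)\geq\varphi(t',X,v)+1$.

\step{5} Sum these inequalities over the chosen children and take expectations. Writing $\beta(X,v)=1$ if $v$ is active for $X$ and $\beta(X,v)=0$ otherwise, we obtain
$$\mathbf{E}\,[Y\varphi(t,P,v)]\geq\frac1p\sum_X\Bigl(\varphi(t',X,v)+\frac{\beta(X,v)}K\Bigr).$$
The left-hand side is at most $p\,\mathbf{E}\,\varphi(t,P,v)+K\sqrt p$. Divide by $p$, and average over $v$, $t'$ and the cells $P$ not contained in a spare cell. By Step~3,
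$$\Phi_{j+1}\geq\Phi_j+1/(2K)-K/\sqrt p.$$
Since $p>16K^4$, this proves~\eqref{growth}.
\end{proof}

It remains to encode $\Gamma$ in a matrix. For a node $s$, denote its cell by $[l_s,r_s]$ and its anchor by $a_s$. Number the histories of length $L$ lexicographically. Those extending the history of $s$ form an interval $[b_s,e_s]$, and two such intervals meet if and only if the histories are comparable.

\begin{defn}\label{defA}
The rows and columns of the matrix $\mathcal A=\mathcal A(G,K)$ are indexed by the nodes. We put $\mathcal A_{ss}=-1$, and for $s\neq s'$,
$$\mathcal A_{ss'}=W\cdot\min\{0,\ r_{s'}-a_s,\ a_{s'}-l_s,\ e_{s'}-b_s,\ e_s-b_{s'}\}.$$
\end{defn}

\begin{lem}\label{matrix}
The factor rank of $\mathcal A$ lies between $\chi(\Gamma)$ and $\chi(\Gamma)+5$.
\end{lem}

\begin{proof}
\textit{Step~1.} If $s,s'$ are adjacent, then $\mathcal A_{ss'}=\mathcal A_{s's}=0$. Every term $T$ of a factorization satisfies $T\geq\mathcal A$, so $T_{ss}+T_{s's'}=T_{ss'}+T_{s's}\geq0$. Hence $T$ cannot attain both diagonal entries. Coloring each node by a term that attains its diagonal entry proves the lower bound.

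\step{2} The five expressions in Definition~\ref{defA}, multiplied by $W$, are terms. Their minimum equals $\mathcal A$ off the diagonal and $0$ on the diagonal. It thus suffices to find, for each independent set $S$ of $\Gamma$, a term $T\geq\mathcal A$ with $T_{ss}=-1$ for all $s\in S$. Put
$$T_{ss'}=a_{s'}-a_s-1+W\cdot\mathbf 1_{s\notin S}+W\cdot\mathbf 1_{s'\notin S}.$$

\step{3} If $s\notin S$ or $s'\notin S$, then $T_{ss'}\geq0\geq\mathcal A_{ss'}$. Let $s,s'\in S$ be distinct. If $\mathcal A_{ss'}<0$, then $\mathcal A_{ss'}\leq-W\leq T_{ss'}$. Otherwise the histories are comparable, $a_s\leq r_{s'}$ and $l_s\leq a_{s'}$. If we had $a_{s'}\leq a_s$, each anchor would lie in the other cell, and $s,s'$ would be adjacent. So $a_{s'}>a_s$ and $T_{ss'}\geq0$.
\end{proof}

\section{Main results}\label{secmain}

We can now give the algorithm, which answers Question~\ref{q2} and provides the upper bound for Question~\ref{q1}.

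\begin{thr}\label{main}
Problem~\ref{problem} can be solved deterministically in polynomial time, with $k$ part of the input. In particular, given a rational $m\times n$ matrix $A$ of factor rank $k$, one can find in polynomial time an exact factorization of $A$ with inner dimension $(2k)^{O(k^2)}\log^{2k}(m+n)$.
\end{thr}

\begin{proof}
Put $F=(4D)^{5k}(H+1)^2$, so that $F^k\leq\kappa(k,N)$. If $k\geq N$ or $F^k\geq\min\{m,n\}$, return a trivial exact factorization with $\min\{m,n\}$ terms. Otherwise run the following recursive procedure.

\step{1} Construct the families of Lemmas~\ref{short} and~\ref{long}. Reject if there are more than $F$ families, or if $k=1$ and there is a long entry.

\step{2} Each block from Lemma~\ref{short} comes with one potential. To each block from Lemma~\ref{long}, regarded as a matrix in its own right, apply the procedure with parameters $k-1$ and $\eta$. Reject if one of these calls rejects. By induction, each block now has a list of at most $F^{k-1}$ potentials, and each of its entries has excess at most $5\eta$ in one of them.

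\step{3} Within each family, repeat potentials to make all lists equally long. For every position in the lists, merge the potentials in that position by Lemma~\ref{glue}. Reject if the system of difference constraints is infeasible. Return all the merged potentials.

\smallskip
Merging preserves the excesses inside each block, and every entry lies in some block. So a run that does not reject returns at most $F^k$ potentials, whose product satisfies $A\leq B\ot C\leq A+5\eta$. Suppose that $A$ is $(k,\eta)$-factorable. The number of families is then at most
$$D^{2k}+(H+1)^2(16M)^k(4D)^{4k}\leq F.$$
Lemmas~\ref{glue} and~\ref{long}, with induction on $k$, show that the procedure does not reject.

Blocks of one family have disjoint rows and columns. Hence the matrices at depth $q$ of the recursion have at most $F^qN$ rows and columns in total. As $F^k<N$, there are polynomially many calls, and each performs polynomially many operations. The values of the potentials are integer combinations of the entries of $A$, and their magnitudes grow by a factor of $O(N)$ at each of the $k$ levels. So all numbers have polynomial length.

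For the last assertion, take $\eta=0$ and try $k=1,2,\ldots$ until a factorization is returned.
\end{proof}

The inner dimension in Theorem~\ref{main} remains $N^{o(1)}$ for all $k\leq(\log N)^{1/2-\varepsilon}$. The next theorem shows that it cannot be bounded by a function of $k$ alone, unless $\mathrm{P}=\mathrm{NP}$.

\begin{thr}\label{hard}
For every fixed $K\geq8$, it is NP-hard to distinguish integer matrices of factor rank at most $8$ from those of factor rank greater than $K$, even if the entries are written in unary.
\end{thr}

\begin{proof}
Apply Theorem~\ref{ext} with $\gamma=1/(2K)$. The matrix $\mathcal A(G,K)$ is constructed in polynomial time and has polynomially bounded entries. If $G$ is $3$-colorable, then so is $\Gamma$, and the factor rank is at most $8$ by Lemma~\ref{matrix}. If $\alpha(G)<|V|/(2K)$, then $\chi(\Gamma)>K$ by Lemma~\ref{sound}, and the factor rank exceeds $K$ by Lemma~\ref{matrix}.
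\end{proof}

Using~\cite{FMW} in place of Theorem~\ref{ext} gives the same statement with $13$ in place of $8$. We finish with the consequences for metric embeddings.

\begin{cor}\label{linf}
Given an $n$-point rational metric that embeds isometrically into $\ell_\infty^k$, one can find in polynomial time an isometric embedding into $\ell_\infty^{K}$ with $K\leq\kappa(2k,2n)$. For every fixed $K\geq8$, it is NP-hard to distinguish metrics that embed isometrically into $\ell_\infty^8$ from metrics that do not embed isometrically into $\ell_\infty^K$.
\end{cor}

\begin{proof}
If a metric $\theta$ embeds into $\ell_\infty^k$, then the matrix $-\theta$ has factor rank at most $2k$, since each coordinate contributes two terms. Factor it as $B\ot C$ by Theorem~\ref{main}, and put $y_t(z)=\min_i(B_{it}+\theta(i,z))$. Each $y_t$ is $1$-Lipschitz, with $y_t(i)\leq B_{it}$ and $y_t(j)\geq-C_{tj}$. If the $t$th term attains the entry $(i,j)$, then $y_t(j)-y_t(i)\geq\theta(i,j)$. So $y$ is an isometric embedding.

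For the second assertion, take a matrix $A$ and subtract a constant from it so that $\delta(i,j)\geq\delta(j,i)$ for all $i,j$. This does not change its factor rank $k$. Put $\theta(z,z')=\max\{\delta(z,z'),\delta(z',z)\}$, and identify points at distance zero. By Lemma~\ref{coord}, this metric embeds into $\ell_\infty^k$. Conversely, $\theta(i,j)=-A_{ij}$, so an embedding into $\ell_\infty^K$ implies $k\leq2K$. Now apply Theorem~\ref{hard} with $2K$ in place of $K$.
\end{proof}

Thus, for every fixed $k\geq8$, the answer to Question~\ref{q1} is at most polylogarithmic and, unless $\mathrm{P}=\mathrm{NP}$, unbounded. We have not determined its exact order of growth.

\end{document}
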